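\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\etal}{{\em et al.}}
\newcommand{\eps}{\varepsilon}
\newcommand{\estimate}{\mathsf{Estimate}}
\newcommand{\para}[1]{\medskip \noindent {\bf #1}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Var}{\mathsf{Var}}
\DeclareMathOperator{\polylog}{polylog}

\begin{document}

\begin{frontmatter}
\title{Counting Triangles in Graph Streams with Two Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cormode and Jowhari proved that two passes over a stream of $m$ edges, and
$O(\frac{m}{\eps^{2.5}\sqrt{T}}\polylog(m))$ space, suffice for a $(1+\eps)$
approximation of the number of triangles, given that there are at least $T$ of
them. Their proof, and the sharper one of McGregor, Vorotnikova and Vu, identify
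the edges that lie in many triangles and treat these separately. We give a short
proof that makes no such distinction. The algorithm colors the vertices at
random twice, stores the monochromatic edges, and outputs a fixed linear
combination of three counts. Distinct triangles make uncorrelated contributions
to this output, even when they share an edge, so one application of Chebyshev's
inequality finishes the analysis. The argument also lowers the space to
$O(\frac{m}{\eps\sqrt{T}})$ words.
\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Records of friendships, messages and hyperlinks describe graphs that are often
too large to store, and that are most easily read as a sequence of edges. The
number of triangles is among the first statistics sought from such a graph,
since it measures how often two neighbors of a vertex are themselves adjacent.
We consider the problem of estimating it from a stream of $m$ edges in
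adversarial order, given a lower bound $T$ on the answer.

The natural approach is to sample edges, count the triangles that the sample
reveals, and scale up. The obstacle is correlation. When an edge is
{\em heavy}, meaning that it lies in many triangles, the single decision to
keep or discard it can move the estimate a long way. Cormode and
Jowhari~\cite{CJ17} showed that a second pass overcomes this: their main
theorem is a two-pass $(1+\eps)$ approximation in
$O(\frac{m}{\eps^{2.5}\sqrt{T}}\polylog(m))$ expected space. Their algorithm
learns to recognize heavy edges in the first pass, and counts the triangles on
those edges by a separate method in the second.

In this paper we show that heavy edges need not be recognized at all. We take
two estimators that each edge disturbs by the same expected amount, and
subtract one from the other. In the difference, the terms belonging to distinct
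triangles have covariance exactly zero, whatever the graph. This yields the
theorem of~\cite{CJ17}, with the smaller bound $O(\frac{m}{\eps\sqrt{T}})$. The
whole proof is Lemma~\ref{lem:one} and Theorem~\ref{thm:main} below. It relies
only on Chebyshev's inequality and a standard hash family.

\para{Algorithms for Triangle Counting in Graph Streams.}
The study of the problem begins with Bar-Yossef \etal~\cite{BKS02}. Our starting
point is the algorithm of Pagh and Tsourakakis~\cite{PT12}, which gives each
vertex one of $k$ random colors, keeps the monochromatic edges, and multiplies
the number of surviving triangles by $k^2$. For constant $\eps$ it runs in one
pass and $\tilde{O}(\frac{mJ}{T}+\frac{m}{\sqrt{T}})$ space, where $J$ is the
largest number of triangles on one edge. Jayaram and Kallaugher~\cite{JK21}
give a one-pass algorithm that is optimal in a finer set of parameters, and a
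dependence on $J$ remains.

Braverman \etal~\cite{BOV13} use a second pass to look for edges that close a
sampled path of length two, and so detect triangles in $O(m/T^{1/3})$ space.
Cormode and Jowhari~\cite{CJ17} obtain a constant factor approximation from the
same kind of sampling. To reach $1+\eps$ they add a data structure that
estimates the number of triangles on an edge, and they run the algorithm
of~\cite{PT12} on the light edges, once for each of logarithmically many
guesses of the answer.

The simplest earlier proof that we know is due to McGregor, Vorotnikova and
Vu~\cite{MVV16}, and gives $\tilde{O}(\frac{m}{\eps^2\sqrt{T}})$ space. There, a
vertex sample defines an oracle that labels each edge heavy or light, and
Chernoff bounds show that the oracle is accurate on all edges. Triangles with
only light edges are estimated from an edge sample, by a variance calculation
that uses the oracle's guarantee. The others are estimated from the vertex
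sample, weighted according to their number of heavy edges. The recent two-pass
algorithm of Chakraborty \etal~\cite{CCG26}, which allows repeated edges, is
also built on such an oracle. The proof here has no oracle, no threshold, no
union bound over edges, and no division of triangles into types.

Several of our ingredients are borrowed. Monochromatic sampling comes
from~\cite{PT12}, and closing stored paths in a second pass comes
from~\cite{BOV13,CJ17}. Subtracting a correlated quantity to reduce variance is
the classical method of control variates, and Klusowski and Wu~\cite{KW18} tune
the weights of subgraph estimators to reduce covariance in a different sampling
model. The step from constant conditional expectations to zero covariance is
familiar from Hoeffding's work on $U$-statistics~\cite{Hoe48}. What is new, to
our knowledge, is an estimator that has this property for triangles and can be
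computed from a sparse sample.

\para{Lower bounds for triangle counting.}
With one pass, $\Omega(m)$ space can be necessary even when $T$ is
large~\cite{BOV13}. With any constant number of passes, Cormode and
Jowhari~\cite{CJ17} rule out $O(m/T^{1/2+\rho})$ space for every constant
$\rho>0$, by a reduction from set disjointness. Bera and
Chakrabarti~\cite{BC17} show that, for constant $\eps$, the multi-pass
complexity is $\min\{m/\sqrt{T},\,m^{3/2}/T\}$ up to logarithmic factors.

\section{Preliminaries and Results}
\label{sec:prelims}

Let $G=(V,E)$ be a simple graph with $V=[n]$ and $m$ edges. We write $t(H)$ for
the number of triangles in a graph or edge set $H$, and $t=t(G)$. Each pass
presents every edge once, in an arbitrary order. A word of memory holds
$O(\log n)$ bits.

A random function $f:V\to[k]$ is {\em $6$-wise independent} if its values on any
six or fewer distinct vertices are independent and uniform. When $k$ is a power
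of two and $k\le n^{O(1)}$, such a function can be stored in $O(1)$ words:
evaluate a uniformly random polynomial of degree at most $5$ over a field of
size $2^j\ge\max\{n,k\}$, and keep $\log_2 k$ bits of the value~\cite{WC81}.

\para{Problems Studied.}
As in~\cite{CJ17}, we consider the following problem, for $T\ge1$ and
$0<\eps<1$.

\smallskip
$\estimate(T,\eps)$: Under the promise that $t\ge T$, output a number $X$ with
$|X-t|\le\eps t$.

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
Passes & Space & Reference\\
\hline
1 & $\tilde{O}(\frac{1}{\eps^2}(\frac{mJ}{T}+\frac{m}{\sqrt{T}}))$ & \cite{PT12}\\
2 & $\tilde{O}(\frac{m}{\eps^{2.5}\sqrt{T}})$ & \cite{CJ17}\\
2 & $\tilde{O}(\frac{m}{\eps^{2}\sqrt{T}})$ & \cite{MVV16}\\
\hline
2 & $O(\frac{m}{\eps\sqrt{T}})$ & Theorem~\ref{thm:main}\\
\hline
\end{tabular}
\caption{Upper bounds for $\estimate(T,\eps)$, in words}
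\label{fig:results}
\end{figure}

\para{Our Results.}
Theorem~\ref{thm:main} solves $\estimate(T,\eps)$ in two passes, with
probability at least $9/10$, in $O(\frac{m}{\eps\sqrt{T}})$ words of expected
space. The model and the promise are those of~\cite{CJ17}, so this implies
their main theorem; Figure~\ref{fig:results} compares the bounds. Two short
supplements follow, on which the main proof does not depend.
Corollary~\ref{cor:repeat} allows repeated edges, and Theorem~\ref{thm:lb} shows
that the powers of $T$ and $\eps$ in our bound cannot be improved in general.

\section{Upper bounds}
\label{sec:upper}

We first describe the estimator and the identity on which it rests
(Section~\ref{sec:estimator}), and then deduce the approximation guarantee
(Section~\ref{sec:rel}).

\subsection{The two-coloring estimator}
\label{sec:estimator}

Algorithm~\ref{alg:main} gives each vertex $v$ two colors, $f(v)$ and $g(v)$. An
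edge $uv$ is {\em red} if $f(u)=f(v)$, and {\em blue} if $g(u)=g(v)$. An edge may
be both, or neither.

\begin{algorithm}[t]
Let $k$ be the largest power of two that is at most
$\max\{1,\eps\sqrt{T}/16\}$. Choose $6$-wise independent functions
$f,g:V\to[k]$, independently of each other.

\smallskip
{\em Pass 1.} Store the set $R$ of red edges and the set $B$ of blue edges.

\smallskip
{\em Pass 2.} Start with $W=0$. For each arriving edge $uv$, add to $W$
\[
|\{w: uw\in R,\ wv\in B\}|+|\{w: uw\in B,\ wv\in R\}|.
\]
Output $X=k^2\bigl(W/2-t(R)-t(B)\bigr)$.
\caption{The Two-Coloring Algorithm}
\label{alg:main}
\end{algorithm}

For an edge or a triangle $x$, let $r_x$ and $b_x$ be the indicators that $x$ is
entirely red and entirely blue, respectively. The counter $W$ gains one for each
triangle and each ordered pair of distinct edges of that triangle in which the
first is red and the second is blue; it does so when the third edge arrives.
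Hence $X=\sum_\tau X_\tau$, where the sum is over the triangles of $G$ and
\begin{equation}
\label{eq:def}
X_\tau=k^2\Bigl(\frac12\sum_{e\ne e'}r_e b_{e'}-r_\tau-b_\tau\Bigr).
\end{equation}
Here $(e,e')$ ranges over the six ordered pairs of distinct edges of $\tau$.
The point of these coefficients is that averaging over any one vertex of $\tau$
removes all dependence on the other two.

\begin{lemma}
\label{lem:one}
Let $\tau=\{u,v,w\}$ be a triangle. If the colors of $u$ and $v$ are fixed
arbitrarily, and $(f(w),g(w))$ is uniform on $[k]^2$, then $\E(X_\tau)=1$.
\end{lemma}

\begin{proof}
The values $r=r_{uv}$ and $b=b_{uv}$ are fixed. Each of
$r_{uw},r_{vw},b_{uw},b_{vw}$ has mean $1/k$, and the first two are independent
of the last two. We have
\[
\sum_{e\ne e'}r_eb_{e'}
=r\,(b_{uw}+b_{vw})+b\,(r_{uw}+r_{vw})+r_{uw}b_{vw}+r_{vw}b_{uw}.
\]
Two red edges of a triangle force the third to be red, so $r_\tau=r\,r_{uw}$.
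Likewise $b_\tau=b\,b_{uw}$. Therefore
\[
\E(X_\tau)=k^2\Bigl(\frac rk+\frac bk+\frac1{k^2}-\frac rk-\frac bk\Bigr)=1.
\qedhere
\]
\end{proof}

\subsection{Relative error approximation}
\label{sec:rel}

\begin{theorem}
\label{thm:main}
Algorithm~\ref{alg:main} solves $\estimate(T,\eps)$ in two passes with
probability at least $9/10$, using $O(\frac{m}{\eps\sqrt{T}})$ words of space in
expectation.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:one}, $\E(X_\tau)=1$ for every triangle $\tau$, so $\E(X)=t$.

Let $\tau$ and $\sigma$ be distinct triangles, and pick a vertex
$w\in\tau\setminus\sigma$. Condition on the colors of the other vertices of
$\tau\cup\sigma$, of which there are at most five. This determines $X_\sigma$
and leaves $(f(w),g(w))$ uniform, so Lemma~\ref{lem:one} gives
$\E(X_\tau X_\sigma)=\E(X_\sigma)=1$. Thus $X_\tau$ and $X_\sigma$ are
uncorrelated.

The bracket in~\eqref{eq:def} is a combination of eight indicators, each with
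mean $1/k^2$, and the absolute values of their coefficients sum to $5$. So
$|X_\tau|\le5k^2$ and $\E|X_\tau|\le5$, whence $\E(X_\tau^2)\le25k^2$. It
follows that
\[
\Var(X)=\sum_\tau\Var(X_\tau)\le25k^2t.
\]
If $k=1$, then $X=3t-t-t=t$ exactly. Otherwise $k\le\eps\sqrt{T}/16$, and
Chebyshev's inequality gives
\[
\Pr\bigl[\,|X-t|>\eps t\,\bigr]\le\frac{25k^2}{\eps^2t}
\le\frac{25T}{256\,t}<\frac1{10}.
\]

Finally, $\E(|R|+|B|)=2m/k<\frac{64m}{\eps\sqrt{T}}$. The functions $f$ and $g$,
the counters, and an exhaustive search of the stored edges to compute $t(R)$,
$t(B)$ and the increments of $W$ take $O(1)$ further words. This is within the
bound, since $T\le t\le m^2$.
\end{proof}

As usual, the median of $O(\log\frac1\delta)$ independent copies, run in the
same two passes, fails with probability at most $\delta$.

To see the cancellation in an example, take the ``crown'' graph of~\cite{CJ17},
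in which all $t$ triangles share one edge $e$. The Pagh--Tsourakakis estimate
$k^2t(R)$ is $0$ when $e$ is not red, and has mean $kt$ when it is. Given the
colors of the endpoints of $e$, the quantity $k^2W/2$ has mean
$t+kt\,r_e+kt\,b_e$, so on its own it is also thrown off when $e$ is sampled.
But its two unwanted terms are exactly the conditional means of $k^2t(R)$ and
$k^2t(B)$, and the difference has mean $t$ in every case.

\subsection{Non-simple graphs}

Suppose now that an edge may appear many times in a pass, and let $m$ and $t$
count distinct edges and triangles. This setting is considered
in~\cite{CJ17,CCG26}. Following~\cite{CJ17}, we replace a counter by a
distinct-elements sketch. We use the sketch of Kane, Nelson and
Woodruff~\cite{KNW10}, which estimates the number of distinct items in a stream
over a universe of size $U$ to relative error $\eta$, with any fixed success
probability below one, in $O(\eta^{-2}+\log U)$ bits.

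\begin{corollary}
\label{cor:repeat}
With repeated edges, $\estimate(T,\eps)$ can be solved in two passes with
probability at least $4/5$, using $O(\frac{m}{\eps\sqrt{T}}+\frac1{\eps^2})$
words in expectation.
\end{corollary}

\begin{proof}
Repetitions do not affect the sets $R$ and $B$. The value $W$ for the
underlying simple graph is the number of distinct ordered triples $(u,w,v)$ with
$uw\in R$, $wv\in B$ and $uv\in E$. In the second pass, feed these triples to
the sketch as they are found, with $\eta=\eps/60$ and failure probability
$1/20$. Since $\E(k^2W/2)=3t$, Markov's inequality gives $k^2W/2\le60t$ with
probability at least $19/20$. If this holds and the sketch succeeds, using the
sketch in place of $W$ changes the output by at most $\eps t$. By
Theorem~\ref{thm:main}, the total error is at most $2\eps t$ with probability at
least $4/5$. Now halve $\eps$.
\end{proof}

\section{Lower bounds}
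\label{sec:lower}

For completeness we show that Theorem~\ref{thm:main} is tight, up to the word
size, on two families of instances. The graph used below, and the argument for
part~(a), are those of Cormode and Jowhari~\cite{CJ17}. Part~(b) applies the
same graph to another standard problem.

Let Alice and Bob hold sets $x,y\subseteq[N]$. With error probability at most
$1/3$ and any number of rounds, they need $\Omega(N)$ bits of communication to
decide whether $x\cap y=\emptyset$~\cite{KS92}. They also need $\Omega(N)$ bits
to distinguish $|x\triangle y|\ge N/2+\sqrt{N}$ from
$|x\triangle y|\le N/2-\sqrt{N}$~\cite{CR12}.

\begin{theorem}
\label{thm:lb}
Let $1\le s\le N$ be integers. On graphs with $O(N)$ vertices and $m\le5Ns$
edges, a constant-pass algorithm with success probability at least $2/3$ needs
$\Omega(N)$ bits of space to solve $\estimate(T,\eps)$ in each of these cases:
\begin{enumerate}
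\item[(a)] $T=s^2$ and $\eps=1/4$;
\item[(b)] $T=s^2N$ and $\eps=1/(5\sqrt{N})$.
\end{enumerate}
In both cases $\frac{m}{\eps\sqrt{T}}=O(N)$.
\end{theorem}

\begin{proof}
Take disjoint vertex sets $[N]$, $D$, $P$ and $Q$, with $|P|=|Q|=s$ and
$|D|\le N$. Alice joins every vertex of $P$ to all of $Q\cup x\cup D$, and Bob
joins every vertex of $Q$ to all of $y\cup D$. The graph has at most
$s^2+4Ns\le5Ns$ edges, and exactly $s^2(|x\cap y|+|D|)$ triangles. The players
can run a constant-pass algorithm on it by exchanging its memory a constant
number of times.

For (a), let $|D|=1$. A correct estimate is at most $\frac54s^2$ when the sets
are disjoint, and at least $\frac32s^2$ when they are not.

For (b), let $|D|=N$. A correct estimate determines $|x\cap y|$ to within
$2N\eps=\frac25\sqrt{N}$. After Alice sends $|x|$, in $O(\log N)$ bits, Bob knows
$|x\triangle y|=|x|+|y|-2|x\cap y|$ to within $\frac45\sqrt{N}$, which separates
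the two cases.
\end{proof}

Taking $s=N$, part~(a) excludes a general bound of $\tilde{O}(m/T^{1/2+\rho})$
for constant $\eps$, and part~(b) excludes
$\tilde{O}(\frac{m}{\eps^{1-\rho}\sqrt{T}})$, for any constant $\rho>0$.

\end{document}
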